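\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Herm}{Herm}

\title[Optimal destabilizing vectors, one level at a time]
{Optimal destabilizing vectors for bundles and pairs, one level at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
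We give a short proof of Bruasse's theorem that a non semistable holomorphic
bundle or pair on a curve has a unique optimal destabilizing vector, given by
explicit weights on its Harder--Narasimhan filtration. After adding a quadratic
term, the maximal weight of an endomorphism becomes an integral whose integrand
at $t$ depends only on the sum of the eigenbundles with eigenvalue at most $t$.
It can therefore be minimized for each $t$ separately. The same family of
problems produces the Harder--Narasimhan filtration of a pair.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Harder and Narasimhan \cite{HN}, a vector bundle on a curve is,
in exactly one way, a successive extension of semistable bundles of decreasing
slopes. Geometric Invariant Theory has its own canonical description of an
unstable point, namely Kempf's direction of most negative normalized weight
\cite{Ke}. Bruasse and Teleman \cite{BT} proposed to regard the first
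construction as an instance of the second, for the action of the gauge group.
Bruasse \cite{Br} proved this for bundles and for holomorphic pairs: the maximal
weight function of a non semistable object has exactly one minimum point on the
unit sphere, and this point is read off from the Harder--Narasimhan filtration,
which he also constructed for pairs.

His proof finds a minimizer by a compactness theorem for weakly holomorphic
subbundles, computes its eigenvalues by Lagrange multipliers, and identifies its
filtration by comparing energies of polygons. For pairs the polygons need not be
concave, and a further inductive comparison is required. Several other
treatments of this result and its analogues are available. Trautwein \cite{Tr},
following Atiyah and Bott \cite{AB}, treats bundles as part of a stronger
statement on the Yang--Mills functional. G\'omez, Sols and Zamora \cite{GSZ}
prove a counterpart on the Quot scheme, using Kempf's theorem and projection
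onto a convex cone, and Halpern-Leistner \cite{HL} places the problem in a
general theory of instability for stacks. Cornut \cite{Co} shows that the real
filtrations of a modular lattice of finite length form a complete
$\mathrm{CAT}(0)$ space, and obtains the Harder--Narasimhan filtration by
minimizing a function on it.

Our purpose is to prove Bruasse's theorems without compactness, convexity or
polygons. One identity (Lemma \ref{identity}) writes the difference of the
weights of two endomorphisms of equal norm as an integral of differences of
shifted degrees. \emph{This reduces the problem on weighted filtrations to that
of finding, for each real number $c$, a single subbundle which maximizes
$\deg-c\rk$.} The solution of the latter problem (Lemma \ref{level}) takes a few
lines. It is a form of the maximality of the Harder--Narasimhan polygon
\cite{Sh}, which the proof in \cite{Br} takes as an input; all the other steps
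of that proof are replaced by the identity. Existence, uniqueness and the
formula for the optimal vector are obtained together.

The ingredients have precedents. The function that we minimize, the weight plus
half the squared length, is up to conventions the one in \cite{Co}. Minimizing
such a function through its level sets is a known method for total variation and
for submodular set functions; we borrow it from Chambolle and Darbon \cite{CD}
and Bach \cite[Chapter 8]{Ba}, and it has roots in Fujishige's work \cite{Fu}.
The nesting argument in Lemma \ref{existence} is the standard one from the
theory of principal partitions, which Iwamasa, Oki and Soma
\cite[Section 4]{IOS} use to describe Harder--Narasimhan filtrations of quiver
representations. What we add is the application of the level set method to the
maximal weight function, and the observation that the morphism of a pair merely
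restricts the competing subbundles at the levels $t\geq0$.

We treat bundles first. In the second part we construct the filtration of a pair
and deduce the formula for its optimal vector. As in \cite{Br}, the starting
point is the explicit expression of the maximal weight. Beyond it we use only
elementary properties of sheaves on a curve and, once, the Riemann--Roch
formula.

\section{Holomorphic vector bundles}\label{bundles}

Let $(Y,g)$ be a compact connected Hermitian curve, $(E,h)$ a Hermitian vector
bundle of rank $r\geq1$ on $Y$, and $\EE$ a holomorphic structure on $E$. All
sheaves are coherent, and a \emph{subbundle} is a subsheaf with torsion free
quotient. Recall that rank and degree are additive in exact sequences, and that
nested subbundles of equal rank coincide. A subsheaf which is not a subbundle
lies in a subbundle of the same rank and larger degree, its saturation. A bundle
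$\QQ\neq0$ has slope $m(\QQ)=\deg\QQ/\rk\QQ$, and is \emph{semistable} if
$\deg\GG\leq m(\QQ)\rk\GG$ for all subsheaves $\GG\subset\QQ$.

For a filtration by subbundles
$0=\EE_0\subsetneq\EE_1\subsetneq\dots\subsetneq\EE_k=\EE$ we write
\[
\QQ_i=\EE_i/\EE_{i-1},\qquad r_i=\rk\QQ_i,\qquad m_i=m(\QQ_i),
\]
and we let $F_i$ be the $h$-orthogonal complement of $\EE_{i-1}$ in $\EE_i$. The
\emph{Harder--Narasimhan filtration} is the one for which the $\QQ_i$ are
semistable and $m_1>\dots>m_k$. Its existence and uniqueness will be reproved
below, as the case $\varphi=0$ of Theorem \ref{filtration}.

Let $\cS\subset A^0(\Herm(E,h))$ be the set of endomorphisms
\[
s=\sum_{i=1}^k a_i\,\id_{F_i}
\]
obtained from an arbitrary filtration and real constants $a_1<\dots<a_k$. Such
an $s$ is determined by the right continuous step function
\[
t\longmapsto\EE_s(t)=\bigoplus_{a_i\leq t}F_i ,
\]
whose values are the holomorphic subbundles $\EE_i$. The function
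$\tr(s^2)=\sum r_ia_i^2$ is constant on $Y$, so the $L^2$ norm is given by
$\|s\|^2=\Vol(Y)\tr(s^2)$.

Given a real parameter $\tau$, we put, for $s\in\cS$, $t\in\R$ and any sheaf
$\FF$,
\[
w(s)=\sum_{i=1}^k a_i(\deg\QQ_i-\tau r_i),\qquad
d_t(\FF)=\deg\FF+(t-\tau)\rk\FF .
\]
Each $d_t$ is additive in exact sequences. For bundles one takes $\tau=m(\EE)$,
and the \emph{maximal weight} of $s\in A^0(\Herm(E,h))$ is
\[
\lambda^s(\EE)=
\begin{cases} w(s)&\text{if } s\in\cS,\\ +\infty&\text{otherwise.}\end{cases}
\]
This is the formula of \cite{Mu} used in \cite[Section 2]{Br}, summed by parts.
Note that $\lambda^{cs}=c\lambda^s$ for $c>0$.

\begin{theorem}[Bruasse]\label{main}
Let $\EE$ be non semistable, with Harder--Narasimhan filtration
$(\EE_i)_{0\leq i\leq k}$. On the unit sphere of $A^0(\Herm(E,h))$, the function
$s\mapsto\lambda^s(\EE)$ attains its infimum at exactly one point, namely
\[
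s_{op}=\frac{\sum_{i=1}^k\bigl(m(\EE)-m_i\bigr)\,\id_{F_i}}
{\sqrt{\Vol(Y)\sum_{i=1}^k r_i\bigl(m(\EE)-m_i\bigr)^2}} .
\]
\end{theorem}

\begin{proof}
We begin with the identity, which holds for any value of $\tau$.

\begin{lemma}\label{identity}
For all $s,\sigma\in\cS$,
\begin{equation}\label{eq:identity}
w(s)-w(\sigma)+\frac{\tr(s^2)-\tr(\sigma^2)}2
=\int_\R\bigl[d_t(\EE_\sigma(t))-d_t(\EE_s(t))\bigr]\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Choose $T$ such that the eigenvalues of $s$ and $\sigma$ lie in $(-T,T)$. The
integrand vanishes outside this interval. Let $a_i$, $\QQ_i$ be the data of $s$.
Since $d_t(\EE_s(t))=\sum_{a_i\leq t}d_t(\QQ_i)$, we have
\begin{align*}
w(s)+\tfrac12\tr(s^2)=\sum_i\int_0^{a_i}d_t(\QQ_i)\,dt
&=\int_0^Td_t(\EE)\,dt-\sum_i\int_{a_i}^Td_t(\QQ_i)\,dt\\
&=\int_0^Td_t(\EE)\,dt-\int_{-T}^Td_t(\EE_s(t))\,dt .
\end{align*}
Subtract the same formula for $\sigma$.
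\end{proof}

Now let $\sigma\in\cS$ be given by the Harder--Narasimhan filtration and the
eigenvalues $a_i=\tau-m_i$.

\begin{lemma}\label{level}
If $t$ is none of the $a_i$, then $\EE_\sigma(t)$ is the unique subbundle of
$\EE$ which maximizes $d_t$.
\end{lemma}

\begin{proof}
Let $\FF$ be a subbundle, and put
$\GG_i=(\FF\cap\EE_i)/(\FF\cap\EE_{i-1})\subset\QQ_i$. As $\QQ_i$ is semistable
of slope $\tau-a_i$, we have $d_{a_i}(\GG_i)\leq0=d_{a_i}(\QQ_i)$. We retain
only that
\begin{equation}\label{eq:pieces}
d_{a_i}(\GG_i)\leq d_{a_i}(\QQ_i)\ \text{ if }a_i<t,\qquad
d_{a_i}(\GG_i)\leq0\ \text{ if }a_i>t .
\end{equation}
Now $d_t=d_{a_i}+(t-a_i)\rk$. So in the first case $d_t(\GG_i)\leq d_t(\QQ_i)$,
strictly unless $\rk\GG_i=r_i$. In the second case $d_t(\GG_i)\leq0$, strictly
unless $\GG_i=0$. Summing,
\[
d_t(\FF)=\sum_id_t(\GG_i)\leq\sum_{a_i<t}d_t(\QQ_i)=d_t(\EE_\sigma(t)).
\]
If equality holds, then $\FF$ is contained in $\EE_\sigma(t)$ and has the same
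rank, so the two coincide.
\end{proof}

Let $s\in\cS$ satisfy $\|s\|=\|\sigma\|$ and $s\neq\sigma$. The left side of
\eqref{eq:identity} is then $w(s)-w(\sigma)$. The step functions $\EE_s(t)$ and
$\EE_\sigma(t)$ differ on some open interval. By Lemma \ref{level}, apart from
finitely many $t$, the integrand is positive on this interval and nonnegative
elsewhere. Hence $w(s)>w(\sigma)$.

Thus $\sigma$ is the only minimum point of the maximal weight on the sphere of
radius $\|\sigma\|$. Since $\EE$ is not semistable, $k\geq2$ and $\sigma\neq0$.
By homogeneity, $s_{op}=\sigma/\|\sigma\|$ is the only minimum point on the unit
sphere.
\end{proof}

The limit in the optimal direction is easily computed. In the splitting
$E=\bigoplus F_i$ the operator $\bar\partial_\EE$ is block triangular. Passing
to $e^{t\sigma}\circ\bar\partial_\EE\circ e^{-t\sigma}$ fixes the diagonal
blocks and multiplies the block from $F_j$ to $F_i$, $i<j$, by $e^{t(a_i-a_j)}$.
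Therefore $e^{ts_{op}}\cdot\EE$ tends to $\bigoplus\QQ_i$ as $t\to+\infty$.

\section{Holomorphic pairs}

Fix a holomorphic bundle $\FF_0$ on $Y$. A \emph{holomorphic pair}
$(\EE,\varphi)$ consists of $\EE$ as above and a holomorphic morphism
$\varphi:\FF_0\to\EE$. We keep the notation of Section \ref{bundles}, but $\tau$
is now an arbitrary real number. The pair is \emph{$\tau$-semistable}
(cf.\ \cite{Bra}) if every subsheaf $\FF\subset\EE$ satisfies
\[
d_0(\FF)\leq0,\qquad\text{and}\qquad
d_0(\FF)\leq d_0(\EE)\ \text{ if }\im\varphi\subset\FF .
\]
For $0<\rk\FF<r$ these are the usual inequalities $m(\FF)\leq\tau$ and
$m(\EE/\FF)\geq\tau$; for the extreme ranks see Remark \ref{conventions}. In the
next statement, conditions on $\QQ_i$ or $m_i$ with $i>k$ are void.

\begin{theorem}[Bruasse]\label{filtration}
Every pair $(\EE,\varphi)$ has a unique filtration by subbundles
$0=\EE_0\subsetneq\dots\subsetneq\EE_k=\EE$ such that, for some
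$p\in\{0,\dots,k\}$:
\begin{enumerate}
\item[(i)] $m_1>\dots>m_p>\tau>m_{p+2}>\dots>m_k$, and $\tau\geq m_{p+1}$;
\item[(ii)] $\QQ_i$ is semistable for $i\neq p+1$;
\item[(iii)] one of the following holds:
\begin{enumerate}
\item[(a)] $\im\varphi$ lies in $\EE_{p+1}$ but not in $\EE_p$, $m_{p+1}<\tau$,
and the induced pair $(\QQ_{p+1},\bar\varphi)$ is $\tau$-semistable;
\item[(b)] $\im\varphi$ lies in $\EE_{p+1}$ but not in $\EE_p$, $m_{p+1}=\tau$,
and $\QQ_{p+1}$ is semistable;
\item[(c)] $\im\varphi\subset\EE_p$, $\QQ_{p+1}$ is semistable, and
$m_{p+1}>m_{p+2}$.
\end{enumerate}
\end{enumerate}
In case {\rm(b)} the pair $(\QQ_{p+1},\bar\varphi)$ is also $\tau$-semistable.
In cases {\rm(b)} and {\rm(c)} the filtration is the Harder--Narasimhan
filtration of $\EE$.
\end{theorem}

\begin{proof}
The last two assertions follow from the definitions. We first merge the three
cases into a single condition. Put
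\[
\cS_\varphi=\{s\in\cS\mid\im\varphi\subset\EE_s(0)\}.
\]
For $\sigma=\sum a_i\,\id_{F_i}\in\cS_\varphi$, let $\varphi_i:\FF_0\to\QQ_i$ be
induced by $\varphi$ if $a_i=0$, and zero otherwise. Call $\sigma$
\emph{balanced} if each $(\QQ_i,\varphi_i)$ is $(\tau-a_i)$-semistable, that is,
if every subsheaf $\GG\subset\QQ_i$ satisfies
\begin{equation}\label{eq:balanced}
d_{a_i}(\GG)\leq0,\qquad\text{and}\qquad
d_{a_i}(\GG)\leq d_{a_i}(\QQ_i)\ \text{ if }\im\varphi_i\subset\GG .
\end{equation}
This forces $m_i\leq\tau-a_i$ (take $\GG=\QQ_i$), with equality if $\varphi_i=0$
(take $\GG=0$). When $m_i=\tau-a_i$, condition \eqref{eq:balanced} says exactly
that $\QQ_i$ is semistable.

It follows that the filtrations in the theorem are those of the balanced
endomorphisms. Indeed, given such a filtration, set
\begin{equation}\label{eq:weights}
a_i=\tau-m_i,\quad\text{except that $a_{p+1}=0$ in case (a).}
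\end{equation}
These numbers increase strictly and define a balanced element of $\cS_\varphi$.
Conversely, let $\sigma$ be balanced, and let $p$ be the number of negative
$a_i$. If $\im\varphi\subset\EE_p$, all the $\varphi_i$ vanish, and we get (i),
(ii) and (c). If not, then $a_{p+1}=0$, $\im\varphi\subset\EE_{p+1}$, and
$\varphi_i=0$ for $i\neq p+1$. We get (i), (ii), and either (a) or (b).

It remains to show that there is exactly one balanced endomorphism. Say that a
subsheaf $\FF\subset\EE$ is \emph{allowed at $t$} if $t<0$ or
$\im\varphi\subset\FF$. For $s\in\cS_\varphi$, the subbundle $\EE_s(t)$ is
allowed at $t$, for every $t$.

\begin{lemma}\label{levelpair}
If $\sigma$ is balanced and $t$ is not one of its eigenvalues, then
$\EE_\sigma(t)$ is the unique maximizer of $d_t$ among the subbundles allowed at
$t$. In particular there is at most one balanced endomorphism.
\end{lemma}

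\begin{proof}
Let $\FF$ be a subbundle allowed at $t$, and define $\GG_i$ as in Lemma
\ref{level}. If $a_i<t$, then $\im\varphi_i\subset\GG_i$: either $\varphi_i=0$,
or $0=a_i<t$ and $\im\varphi\subset\FF\cap\EE_i$. So \eqref{eq:balanced} gives
\eqref{eq:pieces}, which is all that the proof of Lemma \ref{level} requires.
Two balanced endomorphisms thus have the same step function outside a finite
set, hence everywhere by right continuity.
\end{proof}

\begin{lemma}\label{existence}
There is a balanced endomorphism.
\end{lemma}

\begin{proof}
Let $\gamma$ be the genus of $Y$. By Riemann--Roch, every subsheaf
$\FF\subset\EE$ satisfies
\[
\deg\FF=h^0(\FF)-h^1(\FF)+(\gamma-1)\rk\FF\leq h^0(\EE)+\gamma r .
\]
Degrees are integers and there are finitely many ranks. So for each $t$ we can
choose a subsheaf $\MM_t$ maximizing $d_t$ among those allowed at $t$. It is a
subbundle, since otherwise its saturation would do better. The same bound shows
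that $\MM_t=0$ for $t\ll0$ and $\MM_t=\EE$ for $t\gg0$.

Let $t<u$. Then $\MM_t\cap\MM_u$ is allowed at $t$, and $\MM_t+\MM_u$ is allowed
at $u$. By maximality, the sheaf
\[
\NN=\MM_t/(\MM_t\cap\MM_u)\simeq(\MM_t+\MM_u)/\MM_u\subset\EE/\MM_u
\]
satisfies $d_u(\NN)\leq0\leq d_t(\NN)$. Hence $(u-t)\rk\NN\leq0$. Being torsion
free, $\NN$ vanishes, and $\MM_t\subset\MM_u$.

Let $a_1<\dots<a_k$ be the jumps of the nondecreasing function $\rk\MM_t$, and
put $a_0=-\infty$, $a_{k+1}=+\infty$. On $(a_i,a_{i+1})$ the subbundle $\MM_t$
has a constant value $\EE_i$. These data define an element $\sigma\in\cS$. It
lies in $\cS_\varphi$ because $\EE_\sigma(0)=\MM_t$ for small $t>0$.

Let $\GG=\FF/\EE_{i-1}$ be a subsheaf of $\QQ_i$. For $t$ just below $a_i$, the
sheaf $\FF$ contains $\MM_t=\EE_{i-1}$ and is therefore allowed. Maximality
gives $d_t(\GG)\leq0$. Suppose that $\im\varphi_i\subset\GG$. Then $\FF$ is also
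allowed for $t$ just above $a_i$: if $a_i\neq0$ the condition does not change
across $a_i$, and if $a_i=0$ we have $\im\varphi\subset\FF$. Comparing $\FF$
with $\MM_t=\EE_i$ gives $d_t(\GG)\leq d_t(\QQ_i)$. Letting $t\to a_i$ in these
two inequalities, we obtain \eqref{eq:balanced}.
\end{proof}

The two lemmas complete the proof of the theorem.
\end{proof}

\begin{remark}\label{conventions}
In \cite{Br}, $\tau$-semistability is tested only for $0<\rk\FF<r$. The extreme
ranks add the condition $m(\EE)\leq\tau$, with equality if $\varphi=0$. So every
pair which is non semistable there is non semistable here, and the two
definitions agree for the quotient pair in cases (a) and (b). We need no
assumption relating $\tau$ and $m(\EE)$.

The inequality $m_{p+1}>m_{p+2}$ in (c) appears in \cite{Br} as a final clause
of the statement. It must be counted among the conditions characterizing the
filtration. Otherwise, for $\OO(3)\oplus\OO(-1)\oplus\OO(-2)$ on $\mathbb P^1$,
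with $\tau=0$ and $\im\varphi\subset\OO(3)$, the last two summands could be
taken in either order.
\end{remark}

We return to the weights. For a pair, the maximal weight is
\cite[Section 3]{Br}
\[
\lambda^s(\EE,\varphi)=
\begin{cases} w(s)&\text{if } s\in\cS_\varphi,\\
+\infty&\text{otherwise.}\end{cases}
\]

\begin{theorem}[Bruasse]\label{mainpair}
Let $(\EE,\varphi)$ be non $\tau$-semistable, and let $(\EE_i)$ and $p$ be as in
Theorem \ref{filtration}. Put $I=\{1,\dots,k\}$ if $\im\varphi\subset\EE_p$, and
$I=\{1,\dots,k\}\setminus\{p+1\}$ otherwise. For any Hermitian metric $h$, the
function $s\mapsto\lambda^s(\EE,\varphi)$ attains its infimum on the unit sphere
of $A^0(\Herm(E,h))$ at exactly one point, namely
\[
s_{op}=\frac{\sum_{i\in I}(\tau-m_i)\,\id_{F_i}}
{\sqrt{\Vol(Y)\sum_{i\in I}r_i(\tau-m_i)^2}} .
\]
\end{theorem}

\begin{proof}
By \eqref{eq:weights}, the balanced endomorphism is
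$\sigma=\sum_{i\in I}(\tau-m_i)\,\id_{F_i}$. It is nonzero, because $0$ is
balanced only when the pair is $\tau$-semistable. Let $s\in\cS_\varphi$ satisfy
$\|s\|=\|\sigma\|$ and $s\neq\sigma$. Each $\EE_s(t)$ is allowed at $t$, and
$\EE_s(t)\neq\EE_\sigma(t)$ on some open interval. Lemmas \ref{identity} and
\ref{levelpair} give
\[
w(s)-w(\sigma)=\int_\R\bigl[d_t(\EE_\sigma(t))-d_t(\EE_s(t))\bigr]\,dt>0 .
\]
By homogeneity, $s_{op}=\sigma/\|\sigma\|$ is the only minimum point on the unit
sphere.
\end{proof}

\begin{remark}
The numerical criterion for semistability follows as well. If the pair is not
$\tau$-semistable, then $w(\sigma)=-\tr(\sigma^2)<0$. If it is, then $\sigma=0$,
and \eqref{eq:identity} applied to $\varepsilon s$ gives
$w(s)+\frac\varepsilon2\tr(s^2)\geq0$ for all $s\in\cS_\varphi$ and
$\varepsilon>0$. So all the weights are nonnegative.
\end{remark}

Finally, $e^{t\sigma}$ multiplies the $F_i$-component of $\varphi$ by
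$e^{ta_i}$, and this component vanishes when $a_i>0$. With the computation at
the end of Section \ref{bundles}, this gives
\[
\lim_{t\to+\infty}e^{ts_{op}}\cdot(\EE,\varphi)
=\Bigl(\bigoplus_{i=1}^k\QQ_i,\ (\varphi_1,\dots,\varphi_k)\Bigr).
\]
The limit morphism is zero in case (c), and is $\bar\varphi:\FF_0\to\QQ_{p+1}$
in cases (a) and (b). Thus, for pairs as for bundles, the optimal direction
leads to the system of semistable quotients of the filtration.

\end{document}
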